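# Lie superalgebras for the CHL dyon partition functions of orders up to 15

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Lie superalgebra for each of the $\mathbb Z_N$-orbifolded CHL strings with $N=1,\dots,8,11,14,15$. Its superdenominator specializes to the Siegel modular form $\widetilde\Phi$ that counts the $\frac14$-BPS states. No square root of $\widetilde\Phi$ is taken. This is essential for $N=7,8,14,15$, where none exists. Every wall of marginal stability carries an integrable $sl_2\oplus sl_2$, and the poles of $\widetilde\Phi$ give odd isotropic roots. We prove a denominator identity of Kac–Wakimoto type with a Borcherds correction term. For $N\ge7$ it involves infinitely many mutually orthogonal odd roots. We also describe the walls for every $N$. For $N\geq7$ they form infinitely many chains and accumulate on a Cantor set, and for $N=7$ they are a single free orbit of $\mathbb Z_2*\mathbb Z_3$.

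## 1. Introduction

Harvey and Moore proposed that the BPS states of a string compactification form an algebra [1]. The $\mathcal N=4$ models in four dimensions are a natural place to look for it, because their dyons are counted by infinite products. For the heterotic string on $T^6$ the product is the Igusa cusp form [2], whose square root is the denominator of a Borcherds–Kac–Moody (BKM) Lie superalgebra found by Gritsenko and Nikulin [3]. Cheng and Verlinde [5] identified the Weyl chambers of this algebra with the regions bounded by Sen's walls of marginal stability [4]. The correspondence was extended to the CHL orbifolds with $N=2,3$ in [6] and with $N=4$ in [7].

Gopala Krishna [8] proposed algebras for $N=5,6$ in which every wall of the fundamental chamber is a simple root. He pointed out three unresolved difficulties. Half of these roots have the wrong inner product with the Weyl vector. The need for a square root is unexplained. Finally, the recurrences that generate the walls miss the central region when $N=7$.

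Govindarajan and Samanta [9] later showed that the additive and multiplicative lifts agree for $N=5$, and argued that $N=5,6$ require a new kind of algebra. Govindarajan and Shabbir [10] found a fermionic real root in the first terms of the $N=5$ expansion, and remarked that its contribution would be of Borcherds type if the root were null. Neither paper constructs an algebra. For larger $N$ there is a further obstacle: Wang and Williams [11] proved that the modular forms with $N=7,8,14,15$ have no meromorphic square root.

In this paper we construct an algebra for all eleven orders and prove its denominator identity (Theorem 2). It resolves the three difficulties of [8]. The double zero along a wall is represented by two orthogonal even roots, so no square root is needed. The poles are represented by odd roots that are made null by enlarging the Cartan subalgebra, which puts the remark of [10] into practice. A wall of the chamber then becomes a simple root after finitely many odd reflections.

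The method of adding imaginary simple roots is that of Borcherds and of Gritsenko and Nikulin. The shape of our identity goes back to Kac and Wakimoto [19]. Its proof, like Gorelik's in the affine case [20], uses odd reflections and the Casimir operator.

### Organization of the paper

Section 2 recalls the counting of dyons. Section 3 establishes the properties of the product formula that we need. Section 4 reviews contragredient Lie superalgebras and states the main theorem. In section 5 we determine the walls and build the algebra from them. The denominator identity is proved in section 6. Section 7 discusses examples and the limits of the construction.

## 2. The counting of BPS states

Let $g$ be a symmetry of order $N$ of a $K3$ sigma model that preserves supersymmetry and satisfies level matching. Combined with a shift along a circle, it defines a CHL orbifold of the type II string on $K3\times T^2$. Our examples are the classes of $M_{23}$ of orders
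$$N=1,\dots,8,\ 11,\ 14,\ 15. \tag{2.1}$$
The first eight come from symplectic automorphisms of $K3$ surfaces.

Let $\phi_{a,b}(\tau,z)$ be the elliptic genus of the $g^a$-twisted sector with $g^b$ inserted. These are weak Jacobi forms of weight 0 and index 1. They are permuted by $SL(2,\mathbb Z)$, and $\phi_{0,b}$ is the twining genus $\phi_{g^b}$. For $\alpha=(n,\ell,m)$ in $L=\mathbb Z^3$, put
$$c(\alpha)=\text{coefficient of }q^{nm/N}r^\ell\text{ in }\frac1N\sum_{b\bmod N}e^{-2\pi ibm/N}\phi_{n,b}, \tag{2.2}$$
and write $e^\alpha=q^{n/N}r^\ell s^m$. The $\frac14$-BPS index is generated by $1/\widetilde\Phi$, where [12, 13, 14]
$$\widetilde\Phi=e^{\rho}\prod_{\alpha>0}(1-e^\alpha)^{c(\alpha)},\qquad \rho=(1,1,1). \tag{2.3}$$
Here $\alpha>0$ means $n,m\geq0$, with $\ell<0$ if $n=m=0$.

## 3. The modular forms for the CHL theories

### 3.1 Product formulae

Give $V=L\otimes\mathbb R$ the Lorentzian form
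$$\alpha\cdot\alpha'=\ell\ell'-\tfrac2N(nm'+n'm),$$
and let $V^+=\{\alpha^2<0,\ n>0\}$. A vector is *spacelike* if $\alpha^2>0$.

A *wall root* is a vector $x\in N\mathbb Z\times\mathbb Z\times N\mathbb Z$ with $x^2=1$. Its middle entry is odd, so $x\cdot\alpha$ is an integer congruent to $\ell$ modulo 2. The reflections $w_x\alpha=\alpha-2(x\cdot\alpha)x$ generate the wall-crossing group $W$.

With the quadratic form $\alpha^2/4$, the lattice $L$ is dual to $K=N\mathbb Z\times2\mathbb Z\times N\mathbb Z\cong U(N)\oplus A_1$. The $c(\alpha)$ are the coefficients of a vector-valued modular form of weight $-\frac12$ for $K$ [11]. They depend only on $\alpha^2$ and on $\alpha$ modulo $K$, and so are invariant under $W$, under the S-duality group $\Gamma_1(N)$ and under $\alpha\mapsto-\alpha$.

The function $\widetilde\Phi$ is the Borcherds product of this form. By [15, §10 and Theorem 13.3], each generic $y\in V^+$ gives an expansion
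$$\widetilde\Phi=\pm e^{\rho(y)}\prod_{\alpha\cdot y<0}(1-e^\alpha)^{c(\alpha)},$$
whose Weyl vectors satisfy
$$\rho(y')-\rho(y)=\sum_{\alpha\cdot y<0<\alpha\cdot y'}c(\alpha)\,\alpha,\qquad \rho(w_xy)=w_x\rho(y). \tag{3.1}$$
The second relation holds because $w_x$ acts trivially on $L/K$.

We use only one further property.

> **(H)** All $c(\alpha)$ are integers, and $c(x)=2$ for every wall root. Any other spacelike $\alpha$ with $c(\alpha)\neq0$ has $c(\alpha)<0$, $\ell$ odd and $\alpha^2<1$.

We call the latter vectors *pole roots*. The sign condition is the absence of unphysical walls required in [14].

### 3.2 The exponents of the product

**Lemma 1.** *Property (H) holds for the models (2.1).*

*Proof.* Let $\psi(N)=N\prod_{p|N}(1+1/p)$, $\chi=24/\psi(N)$ and $\Lambda_d=\frac d{24}\big(dE_2(d\tau)-E_2(\tau)\big)$. The twining genera tabulated in [16] can be written as
$$\phi_g=\frac\chi{12}\phi_{0,1}+T_g\,\phi_{-2,1},\qquad T_g=\frac{2\chi}{\varphi(N)}\Big(\sum_{d|N}\mu(N/d)\Lambda_d-Nh_N\Big).$$
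Here $\phi_{0,1}=r+10+r^{-1}+O(q)$ and $\phi_{-2,1}=r-2+r^{-1}+O(q)$. The cusp form $h_N=\sum_j h_{N,j}q^j$ vanishes for $N\leq8$. Otherwise it is the weight 2 newform of level $N$:
$$h_{11}=q-2q^2+\cdots,\quad h_{14}=q-q^2-2q^3+\cdots,\quad h_{15}=q-q^2-q^3+\cdots.$$

The $\phi_{a,b}$ are weak of index 1. A spacelike $\alpha$ can therefore contribute only if $\ell$ is odd and $\alpha^2=1-4t$ with $0\leq t<\frac14$. We need the coefficients of $q^tr$.

First let $t=0$. For $a=0$ the coefficient is 2. For $N>1$ the Eisenstein part of $T_g$ is $-\chi$ times the average of $\wp(k/N)/(2\pi i)^2$ over the units $k$ modulo $N$. It tends to $-\chi/12$ at every cusp other than $\infty$. The same applies to the powers of $g$, so the coefficient vanishes for $a\ne0$. Thus, among the vectors of norm 1, $c$ equals 2 on wall roots and 0 elsewhere.

Now let $t>0$. Then $g^n$ must have order at least 5. If $n$ is prime to $N$, the exponent is the coefficient of $q^{j/N}$, $j=Nt$, in $\tau^{-2}T_g(-1/\tau)$. This is
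$$-\frac{2\chi}{\varphi(N)}\Big(\sum_{d|(j,N)}\mu(d)\sigma_1(j/d)-h_{N,j}\Big).$$
Its values for $1\le j<N/4$ are:

| $N$ | $5,6$ | $7,8$ | $11$ | $14$ | $15$ |
|---|---|---|---|---|---|
| $c$ | $-2$ | $-1$ | $0,-2$ | $0,-1,-2$ | $0,-1,-1$ |

There remain the cases $N=14,15$ in which $g^n$ has order $N'=7,5$ respectively. The Atkin–Lehner involution $W_{N'}$ permutes the series $dE_2(d\tau)$ and sends $h_N$ to $-h_N$. The coefficient of $q$ in $T_g|W_{N'}$ is thus $(7+14)/3=7$ or $(5+15)/4=5$. So the coefficient of $q^{1/N'}$ at the cusp of width $N'$ has modulus 1. Formula (2.2) now gives $c\le\frac12(-1+1)=0$ for $N=14$, and $c\leq\frac13(-2+1+1)=0$ for $N=15$.

It remains to prove integrality. By [11], the $c(\alpha)$ are rational and $\widetilde\Phi$ is a single-valued meromorphic modular form of integral weight. As coefficients of a modular form, the $c(\alpha)$ have a common denominator $D$. The character of $\widetilde\Phi$ is trivial on a congruence subgroup [17]. Hence $\widetilde\Phi F_1=F_2$ for holomorphic forms $F_1\neq0$ and $F_2$ of some principal level. Such spaces of forms have bases with integral Fourier coefficients [18]. The equation is linear over $\mathbb Q$, so we may take $F_1,F_2$ integral.

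Choose three independent rational linear forms close to $\alpha\mapsto-\alpha\cdot y$. After scaling, they place all these series in $\mathbb Q[[t_1,t_2,t_3]]$. The series $e^{-\rho(y)}\widetilde\Phi$ lies in the fraction field of $\mathbb Z[[t_1,t_2,t_3]]$, and its $D$-th power lies in that ring. The ring is integrally closed, so the series is integral. Induction on the degree shows that its exponents are integers. ∎

## 4. Contragredient Lie superalgebras

Let $Q$ be a free abelian group with a symmetric bilinear form $\langle\,,\rangle$, a parity $Q\to\mathbb Z_2$ and a countable basis $\Pi$. Take the Lie superalgebra generated by the abelian algebra $\mathfrak h=Q\otimes\mathbb C$ and elements $e_\beta,f_\beta$ for $\beta\in\Pi$, with
$$[h,e_\beta]=\langle h,\beta\rangle e_\beta,\qquad[h,f_\beta]=-\langle h,\beta\rangle f_\beta,\qquad[e_\beta,f_\gamma]=\delta_{\beta\gamma}\beta.$$
The *contragredient Lie superalgebra* $\mathfrak g(\Pi)$ is its quotient by the largest $Q$-graded ideal meeting $\mathfrak h$ trivially. Its Cartan matrix is the Gram matrix of $\Pi$. Opposite root spaces have equal dimensions. A root space depends only on the finitely many simple roots that occur in its root.

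We need three standard facts [20, 21, 23].

**(F1)** Let $\beta\in\Pi$ be odd and isotropic. Replace $\beta$ by $-\beta$, add $\beta$ to each simple root not orthogonal to it, and keep the other simple roots. This *odd reflection* gives another base of the same algebra. The only roots that change sign are $\pm\beta$.

**(F2)** Let $\beta\in\Pi$ be even, with $\langle\beta,\beta\rangle=2$ and $\langle\beta,\gamma\rangle\in\mathbb Z_{\le0}$ for all other $\gamma\in\Pi$. Then $e_\beta,f_\beta$ act locally nilpotently. The reflection $w_\beta\lambda=\lambda-\langle\lambda,\beta\rangle\beta$ lifts to an automorphism and permutes the positive roots other than $\beta$.

**(F3)** Suppose that $2\langle\hat\rho,\beta\rangle=-\langle\beta,\beta\rangle$ for all $\beta\in\Pi$. Then every exponent of the superdenominator $e^{\hat\rho}\prod_{\lambda>0}(1-e^\lambda)^{\operatorname{sdim}\mathfrak g_\lambda}$ has the same norm as $\hat\rho$. This is the Casimir condition.

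**Theorem 2.** *Let $N\le15$ and assume (H). In particular, take any of the models (2.1). There is a contragredient Lie superalgebra $\mathcal G$, with a symmetric Cartan matrix of rank at most 13, and a homomorphism $\pi:Q\to L$ with the following properties.*

1. *The map $\pi$ gives a grading $\mathcal G=\mathfrak h\oplus\bigoplus_{\alpha\ne0}\mathcal G(\alpha)$, where $\mathcal G(\alpha)$ is finite-dimensional and $\operatorname{sdim}\mathcal G(\alpha)=c(\alpha)$.*
2. *In spacelike degrees there is no cancellation. The dimension of $\mathcal G(\alpha)$ is $(2|0)$ for a wall root, $(0|{-c(\alpha)})$ for a pole root, and zero otherwise.*
3. *For every wall root $x$, the spaces $\mathcal G(\pm x)$ generate an $sl_2\oplus sl_2$ that acts integrably. The product of its two reflections acts on the grading as $w_x$. Every element of $\Gamma_1(N)$ lifts to an automorphism of $\mathcal G$.*
4. *With the notation of sections 5.4 and 6,*
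$$e^{\hat\rho}\prod_{\lambda>0}(1-e^\lambda)^{\operatorname{sdim}\mathcal G_\lambda}=\sum_{w\in\mathcal W}\det(w)\;w\!\left(\frac{e^{\hat\rho}\,\Theta}{\prod_{p\in\mathcal P}(1-e^{\hat p})}\right), \tag{4.1}$$
*and $\pi$ maps both sides to $\widetilde\Phi$.*

Here $\mathcal W$ is the Weyl group generated by all the walls, $\mathcal P$ lists the poles in the fundamental chamber, and $\Theta$ is the Borcherds correction term. Each factor $(1-e^{w\hat p})^{-1}$ is expanded in powers of whichever of $\pm w\hat p$ is a positive root. The Cartan matrix is given by (5.4) and (5.5), once the walls have been described.

## 5. Walls of marginal stability

We identify the rays in $V^+$ with the upper half-plane, so that a boundary point $\xi$ corresponds to the null vector $u_\xi=(N\xi^2,2\xi,1)$. A spacelike $\alpha$ defines a geodesic $H_\alpha=\alpha^\perp\cap V^+$ and an open boundary arc $I_\alpha=\{\xi:\alpha\cdot u_\xi>0\}$.

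Two geodesics cross, share an endpoint, or have disjoint closures according as $(\alpha\cdot\beta)^2-\alpha^2\beta^2$ is negative, zero or positive. Disjoint arcs have $\alpha\cdot\beta<0$, and nested arcs have $\alpha\cdot\beta>0$.

Sen's walls join $b/a$ to $b'/a'$, where $ab'-a'b=1$ and $N|aa'$. They are exactly the geodesics of the wall roots $\pm(Nbb',\,ab'+a'b,\,aa')$. The product of two wall roots is odd, so walls never cross.

Let $C$ be the closed chamber that contains the upper part of the strip $0<\operatorname{Re}\xi<1$. We regard it as a closed cone in $\overline{V^+}$. Let $\mathcal X$ be the set of its outward wall roots. It contains
$$x_{-1}=(0,1,N),\qquad x_0=(0,-1,0),\qquad x_1=(N,1,0).$$
The arcs $I_x$, $x\in\mathcal X$, are disjoint. Their union is dense, because every fraction with denominator divisible by $N$ is an endpoint of some wall.

### 5.1 General structure of the walls

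Let $G\subset PSL(2,\mathbb R)$ be the extension of $\Gamma_0(N)$ by all Atkin–Lehner involutions, and let $S_N\subset G$ be the stabilizer of $C$. Let $\nu$ be the number of primes dividing $N$.

**Proposition 3.** *For every $N$, the group $S_N$ acts simply transitively on $\mathcal X$. Moreover $G=S_N*\mathbb Z_2$, where the second factor is generated by the Fricke involution. The Euler characteristic of $S_N$ is*
$$\frac12-\frac{\psi(N)}{6\cdot2^\nu}. \tag{5.1}$$

*Proof.* Given a wall, put $d=\gcd(a,N)$. Then $\left(\begin{smallmatrix}db'&b\\da'&a\end{smallmatrix}\right)$ is an Atkin–Lehner matrix of determinant $d$. It sends $(0,\infty)$ to $(b/a,b'/a')$. Every Atkin–Lehner matrix arises in this way, and only the identity of $G$ fixes both $0$ and $\infty$. So $G$ is simply transitive on wall roots, which gives the first claim.

The chambers are the vertices of a tree whose oriented edges are the wall roots. The free product follows from [24]. Formula (5.1) follows because $G$ has Euler characteristic $-\psi(N)/(6\cdot2^\nu)$. ∎

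The map $\theta(\xi)=1-1/(N\xi)$ lies in $S_N$. It fixes $\rho$ and sends $x_{-1}\mapsto x_0\mapsto x_1$. The walls $x_k=\theta^kx_0$ are consecutive, and $x_k+x_{k+1}$ is the null vector at their common endpoint. They form the set called $\mathcal B_L\cup\mathcal B_R$ in [8].

We call the images of this set under $S_N$ *chains*. Each chain is preserved by a conjugate of $\theta^2$, which has trace $N-2$, so its intercepts obey the recurrence of [8]. For $x=\gamma x_0$ with $\gamma\in S_N$, put $\rho_x=\gamma\rho$. This vector depends only on the chain, and $\rho_x\cdot x=-1$.

For $N\leq4$ there is one chain. For $N\geq5$ the map $\theta$ is hyperbolic with axis $H_\rho$. The closed arcs of the chain of $x$ then fill the open arc $I_{-\rho_x}$, which we call a *chain arc*. Distinct chain arcs are disjoint, so
$$\rho_x\cdot x'\geq1\quad\text{if $x,x'$ lie in different chains.} \tag{5.2}$$

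For $N=5,6$ there are the two chains found in [8]. The number $\psi(N)/2^\nu=\prod_{p^k\|N}p^{k-1}(p+1)/2$ exceeds 3 exactly when $N\geq7$. In that range (5.1) is negative, so $S_N$ is non-elementary. There are then infinitely many chains. The walls accumulate on the limit set of $S_N$, which is nowhere dense and hence a Cantor set.

### 5.2 Walls of marginal stability for $N=7$

Consider the following elements of $G$, of orders 3 and 2:
$$\gamma_3=\begin{pmatrix}2&-1\\7&-3\end{pmatrix},\qquad\gamma_2=\begin{pmatrix}7&-4\\14&-7\end{pmatrix}.$$
They fix $(5+i\sqrt3)/14$ and $(7+i\sqrt7)/14$. Semicircular walls have radius at most $1/14$, so both points are interior to $C$. Hence $\gamma_2,\gamma_3\in S_7$.

We have $\gamma_3\gamma_2=\theta^{-1}$. Together with the Fricke involution, these elements therefore generate the translation $\xi\mapsto\xi+1$. The translation, $\gamma_3$ and $\gamma_2\gamma_3\gamma_2=\left(\begin{smallmatrix}4&-3\\7&-5\end{smallmatrix}\right)$ are the standard generators of $\Gamma_0(7)$. Proposition 3 now gives $S_7=\langle\gamma_2,\gamma_3\rangle$. This group is a free product of cyclic groups with Euler characteristic $-\frac16$, so it is $\mathbb Z_2*\mathbb Z_3$.

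Thus the walls of $C$, including all those in the central region, are the images of $(0,\infty)$ under words in $\gamma_2,\gamma_3$. For example, $\gamma_3$, $\gamma_3^2$ and $\gamma_2$ give $(\frac27,\frac13)$, $(\frac37,\frac12)$ and $(\frac12,\frac47)$.

### 5.3 Walls and poles

Put $\delta(x,x')=1$ if the wall roots $x,x'$ are $\Gamma_0(N)$-equivalent, and $\delta(x,x')=0$ otherwise. There are $2^\nu$ equivalence classes.

**Lemma 4.** *Let $N\leq 15$, and let $x\neq x'$ belong to $\mathcal X$. Then*
$$x'\cdot(x+\rho_x)\le-2,\qquad x'\cdot(x+2\rho_x)+\delta(x,x')\leq-1.$$

*Proof.* By Proposition 3 we may take $x=x_0$. Write $x'=(Nn',\ell,Nm')$. Its arc is disjoint from $(-\infty,0)$, so $n',m'\geq0$ and $k=n'+m'\geq1$. The two inner products equal $-2k$ and $\ell-4k$. This proves the first inequality.

Next, $\ell^2=1+4Nn'm'\leq1+Nk^2\le16k^2$. Since $\ell$ is odd, $\ell-4k\leq-1$, and equality forces $(16-N)k\leq8$.

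Suppose that $\delta(x,x')=1$. Then $\ell\equiv-1\pmod{2N}$, because $\Gamma_0(N)$ preserves the middle entry of a wall root modulo $2N$. Equality would also force $N|2k$. For odd $N$ this gives $N(16-N)\leq8$, and for even $N$ it gives $N(16-N)\leq16$. Both are impossible. Hence $\ell-4k\le-3$ in this case. ∎

For a pole root $p$ and a wall root $x$, the product $p\cdot x$ is odd and $p^2<1$. So $H_p$ and $H_x$ have disjoint closures. Let $\mathcal P$ consist of the pole roots with $H_p\subset C$ and $p\cdot x_0<0$, each repeated $|c(p)|$ times. For $x\in\mathcal X$ put
$$J_x=\{p\in\mathcal P:p\cdot x>0\}.$$
These are the poles that separate $H_x$ from $H_{x_0}$. The set is finite because the geodesics $H_p$ are locally finite. It depends only on the chain of $x$, because consecutive walls share an endpoint.

**Lemma 5.** *For $x\in\mathcal X$,*
$$\rho_x=\rho-\sum_{p\in J_x}p. \tag{5.3}$$

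*Proof.* Take $y$ inside $C$ and close to $H_x$. By (3.1), $w_x\rho(y)=\rho(y)+2x$, that is, $x\cdot\rho(y)=-1$. The vector $\rho(y)$ is the same for all walls of the chain. Three consecutive walls span $V$, so $\rho(y)=\rho_x$. Now apply the first relation in (3.1). ∎

Define the convex, positively homogeneous function
$$f(Y)=-\rho\cdot Y+\sum_{p\in\mathcal P}\max(0,\,p\cdot Y).$$
Call a finite set $J\subset\mathcal P$ *adapted* to $Y$ if $p\cdot Y\geq0$ on $J$ and $p\cdot Y\leq0$ off $J$. Adapted sets exist when $Y$ lies in $V^+$ or in the cone spanned by $\mathcal X$. For such a set,
$$f(Y)=-\Big(\rho-\sum_{p\in J}p\Big)\cdot Y.$$

**Lemma 6.** *Let $Y$ be a nonempty positive combination of elements of $\mathcal X$.*

(a) *If $\rho_x\cdot Y\le0$, then $J_x$ is adapted to $Y$ and $f(Y)=-\rho_x\cdot Y$. If $\rho_x\cdot Y<0$, then no $p\in\mathcal P$ is orthogonal to $Y$.*

(b) *If $\rho_x\cdot Y\ge0$ for all $x\in\mathcal X$, then $f(Y)\le0$.*

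*Proof.* For $N\leq4$ the set $\mathcal P$ is empty and case (b) does not occur. Let $N\geq5$. The endpoints of $H_{\rho_x}$ lie in no chain arc, so they pair negatively with every element of $\mathcal X$. Hence $Y=Y_\perp+t\rho_x$, where $Y_\perp\in H_{\rho_x}$ and $t$ has the sign of $\rho_x\cdot Y$.

(a) Take an element of $\pm\mathcal P$, with its sign chosen so that $p\cdot x<0$. The endpoints of $H_p$ avoid $I_{-\rho_x}$, so $I_p\subset I_{\rho_x}$. Therefore $p\cdot Y_\perp\le0$ and $p\cdot\rho_x>0$. It follows that $p\cdot Y\leq0$, strictly if $t<0$. The value of $f$ follows from (5.3). The same argument shows that $f=0$ on $H_{\rho_x}$.

(b) If $\xi\in I_{-\rho_x}$, then $Y\cdot u_\xi=Y_\perp\cdot u_\xi+t\rho_x\cdot u_\xi<0$. If $\xi$ lies in no chain arc, then $u_\xi$ pairs negatively with all of $\mathcal X$, and so with $Y$. Thus $Y\in V^+$. By density, some geodesic through $Y$ has both ends in chain arcs. Each of its two halves meets some $H_{\rho_x}$, where $f=0$. Convexity gives $f(Y)\le0$. ∎

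### 5.4 The Lie superalgebra and the walls of its Weyl chambers

Let $M$ be an integer-valued function on the nonzero vectors $a\in L\cap C$, to be fixed below. Let $Q$ be freely generated by:

- two even symbols $x^+,x^-$ for each $x\in\mathcal X$;
- one odd symbol $\hat p$ for each $p\in\mathcal P$;
- $|M(a)|$ symbols $\hat a$ for each $a$, even if $M(a)>0$ and odd otherwise.

The map $\pi$ sends $x^\pm,\hat p,\hat a$ to $x,p,a$. The bilinear form is
$$\begin{gathered}\langle x^\epsilon,x'^{\epsilon'}\rangle=x\cdot x'+\epsilon\epsilon'\delta(x,x'),\qquad\langle x^\epsilon,\hat p\rangle=x\cdot p,\qquad\langle x^\epsilon,\hat a\rangle=x\cdot a,\\ \langle\hat a,\hat a'\rangle=a\cdot a',\qquad\langle\hat p,\hat p'\rangle=\langle\hat p,\hat a\rangle=0.\end{gathered} \tag{5.4}$$
It factors through three copies of $V$ and one coordinate for each class of walls. Its rank is at most $9+2^\nu\leq13$.

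For finite $J\subset\mathcal P$ write $\hat p_J=\sum_{p\in J}\hat p$, and define a basis of $Q$ by
$$\Pi_J=\{x^\pm-\hat p_{J_x}+\hat p_J:x\in\mathcal X\}\ \cup\ \{-\hat p:p\in J\}\ \cup\ \{\hat p:p\notin J\}\ \cup\ \{\hat a\}. \tag{5.5}$$
We set $\mathcal G=\mathfrak g(\Pi_\emptyset)$. Since $p\cdot x$ is never zero, the odd reflection in $\hat p$ takes $\Pi_J$ to $\Pi_{J\cup\{p\}}$ for $p\notin J$. By (F1), every $\Pi_J$ is a base of $\mathcal G$. We now prove parts 1–3 of the theorem.

**Integrability.** The roots $x^+$ and $x^-$ belong to $\Pi_{J_x}$. They are orthogonal and have norm 2. By (5.3), the products of $x^\epsilon$ with the remaining elements of this base are
$$-|p\cdot x|,\qquad x\cdot a,\qquad x\cdot(x'+\rho_{x'})+1+\epsilon\epsilon'\delta(x,x').$$
All are nonpositive integers, the last by Lemma 4. So (F2) applies to both roots.

Since $\langle x^++x^-,\lambda\rangle=2x\cdot\pi\lambda$, we have $\pi\circ w_{x^+}w_{x^-}=w_x\circ\pi$. Thus every element of $W$ lifts to an automorphism. Every wall is $W$-equivalent to a wall of $C$, so the assertion about $sl_2\oplus sl_2$ follows.

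**Positivity.** Let $y$ be a generic interior point of $C$, and let $J$ be adapted to it. We claim that $\pi\beta\cdot y<0$ for all $\beta\in\Pi_J$. This is clear except for the roots of the first kind in (5.5). For these, $\pi\beta\cdot y$ is the value of the convex function
$$F(y)=(x+\rho_x)\cdot y+f(y).$$

On a wall $H_{x'}$ of $C$ we have $F(y)=(x+\rho_x-\rho_{x'})\cdot y$. If $x,x'$ lie in one chain, this equals $x\cdot y$. It is negative for $x'\ne x$ and zero for $x'=x$. Otherwise, write $y\in H_{x'}$ as a positive combination of $x'$ and its two neighbours. By Lemma 4, each of them has product at most $-2+1$ with $x+\rho_x-\rho_{x'}$, so again $F(y)<0$. By density, every interior point of $C$ lies on a segment between two distinct walls. The claim follows by convexity.

Apply this to $y_0=x_{-1}+2x_0+2x_1+x_2$, to which $\emptyset$ is adapted. The *height* $-\pi\beta\cdot y_0$ is then a positive integer on $\Pi_\emptyset$. The vectors $p$, $a$ and $x+\rho_x$ lie in $L$ and have norm less than 1. The last of them lies on $H_x$, and so determines $x$. Hence only finitely many simple roots have bounded height. It follows that no root has degree zero and that each $\mathcal G(\alpha)$ is finite-dimensional.

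**Spacelike degrees.** Let $\lambda$ be a root with $\pi\lambda$ spacelike. After applying $W$, we may assume that $H_{\pi\lambda}$ either meets the interior of $C$ or is a wall $H_x$ of $C$.

In the first case, positivity shows that $\lambda$ has different signs in two of the bases $\Pi_J$. By (F1), $\lambda=\pm\hat p$. In the second case $w_{x^+}w_{x^-}$ negates $\pi\lambda$, and so changes the sign of $\lambda$ in $\Pi_{J_x}$. By (F2), $\lambda$ is one of $\pm x^+,\pm x^-$. All these roots have multiplicity one. This proves part 2, for any choice of $M$.

**The remaining degrees.** For $a\in L\cap C$, the difference $\operatorname{sdim}\mathcal G(a)-M(a)$ depends only on the values of $M$ at smaller heights. There is therefore a unique $M$ for which $\operatorname{sdim}\mathcal G(a)=c(a)$ for all nonzero $a\in L\cap C$. We fix this $M$.

Any nonzero vector of $L\cap\overline{V^+}$ can be moved into $C$ by reflections that lower its height. Both $c$ and $\operatorname{sdim}\mathcal G$ are even and $W$-invariant, so part 1 follows.

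**S-duality.** Given an element of $\Gamma_1(N)$, compose it with an element of $W$ to obtain an isometry $\gamma$ that preserves $C$. It preserves $c$. It also preserves $\delta$, because $W$ normalizes $\Gamma_0(N)$.

Relabel the symbols by $\gamma$, inserting a minus sign when a pole changes orientation. This carries the base $\Pi_\emptyset$ for $M$ isometrically to the base $\Pi_{J_{\gamma x_0}}$ for $M\circ\gamma^{-1}$. So the algebra for $M\circ\gamma^{-1}$ also has superdimensions $c$. Uniqueness gives $M\circ\gamma^{-1}=M$, and the relabelling defines an automorphism of $\mathcal G$. This completes part 3.

## 6. The denominator identity

Adjoin to $Q$ a vector $\hat\rho$ with $\pi\hat\rho=\rho$ and
$$\langle\hat\rho,x^\pm\rangle=\rho\cdot x,\qquad\langle\hat\rho,\hat a\rangle=-\tfrac12a^2,\qquad\langle\hat\rho,\hat p\rangle=\langle\hat\rho,\hat\rho\rangle=0.$$
By (5.3), the null vector $\hat\rho_J=\hat\rho-\hat p_J$ satisfies the hypothesis of (F3) for $\Pi_J$. Let $R_J$ be $(-1)^{|J|}$ times the corresponding superdenominator. All its exponents are null.

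For an exponent $\lambda$, let $X(\lambda)$ be its component in the span of the $x^\pm$. It is a sum of $k\geq0$ of these symbols, and we call $k$ the *level* of $\lambda$. Let $R_J^X$ collect the terms with $X(\lambda)=X$.

The $\hat a$ generate a BKM Lie superalgebra without real simple roots. By [22], its superdenominator, normalized to begin with 1, is
$$\Theta=\sum(-1)^{\#\{i\,:\,\hat a_i\text{ even}\}}\,e^{\hat a_1+\dots+\hat a_j}.$$
The sum is over finite families of pairwise orthogonal $\hat a_i$, in which only odd roots may be repeated. The $\hat p$ are orthogonal to the $\hat a$ and to each other. So the part of $R_J$ of level zero is
$$U_J=e^{\hat\rho}\,\Theta\prod_{p\notin J}\frac1{1-e^{\hat p}}\prod_{p\in J}\frac{-e^{-\hat p}}{1-e^{-\hat p}}.$$

Call $\beta=x^\pm$ a *descent* of $\lambda$ if $\langle\lambda,\beta\rangle>0$. Equivalently, $w_\beta$ lowers the level of $\lambda$.

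**Lemma 7.** *For $X\neq0$, the series $R_J^X$ does not depend on $J$, and each of its exponents has a descent.*

*Proof.* For $p\notin J$, fact (F1) gives $(1-e^{\hat p})(R_J-R_{J\cup\{p\}})=0$. If $\lambda$ is an exponent of the difference, then so is $\lambda+\hat p$. Both are null, so $\langle\lambda,\hat p\rangle=0$. Thus
$$R_J^X=R^X_{J\cup\{p\}}\quad\text{unless }p\cdot\pi X=0. \tag{6.1}$$

Let $\lambda=X+\tau$ be an exponent of $R_J^X$, of level $k$. If $\tau$ contains $\hat a_1,\dots,\hat a_j$, then $\langle\tau,\tau\rangle=\sum_{i\ne i'}a_i\cdot a_{i'}\leq0$. Since $\lambda$ is null,
$$0\le\langle X,X\rangle+2\,\pi X\cdot\pi\tau. \tag{6.2}$$

Let $E$ be the linear map $x^\pm\mapsto\rho_x$. Expanding $\lambda-\hat\rho_J$ in the base (5.5) gives
$$\pi\tau=EX-(k-1)\pi\hat\rho_J+\pi\sigma,$$
where $\sigma$ is a sum of simple roots of the form $\pm\hat p$ or $\hat a$. Hence, if $Y$ lies in the cone spanned by $\mathcal X$ and $J$ is adapted to $Y$,
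$$Y\cdot\pi\tau\leq Y\cdot EX+(k-1)f(Y). \tag{6.3}$$

We also use the symmetric form
$$B(X,X')=\langle X,X'\rangle+\pi X\cdot EX'+\pi X'\cdot EX.$$
We have $B(x^\epsilon,x^{\epsilon'})=\epsilon\epsilon'-1\leq0$. For $x\neq x'$, average the second inequality of Lemma 4 over the two orders of $x,x'$. This gives $B(x^\epsilon,x'^{\epsilon'})\leq-1$.

*Case A: $\rho_x\cdot\pi X\geq0$ for all $x$.* By (6.1), we can make $J$ adapted to $\pi X$ without changing $R_J^X$. If there is an exponent, then (6.2), (6.3) and Lemma 6(b) give $B(X,X)\geq0$. So $X$ involves only one wall $x$. But then $\rho_x\cdot\pi X=-k<0$, a contradiction. Hence $R^X_J=0$ for every $J$.

*Case B: $\rho_x\cdot\pi X<0$ for some $x$.* By Lemma 6(a) and (6.1), $R_J^X$ is independent of $J$. Take $J=J_x$.

Write $X=X_1+X_2$, where $X_1$ is the part in the chain of $x$. Let $k_1,k_2$ be the two levels, and put $d=\rho_x\cdot\pi X_2$. By (5.2) and the assumption of this case, $k_2\le d<k_1$. Set
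$$\kappa=\max(1,\,2d/k_1)<2,\qquad Y=\kappa\,\pi X_1+2\,\pi X_2.$$
Then $\rho_x\cdot Y=2d-\kappa k_1\leq0$. So $J_x$ is adapted to $Y$, and $f(Y)=\kappa k_1-2d$.

Suppose that $\lambda$ has no descent. Then $\langle\lambda,X_1\rangle\leq0$. Subtracting $(2-\kappa)\langle\lambda,X_1\rangle$ from the right side of (6.2) gives
$$0\leq(\kappa-1)\langle X_1,X_1\rangle+\kappa\langle X_1,X_2\rangle+\langle X_2,X_2\rangle+Y\cdot\pi\tau.$$
We have $\langle X_1,X_1\rangle\le2k_1^2$. Since $EX_1=k_1\rho_x$, inequality (6.3) reads $Y\cdot\pi\tau\leq Y\cdot EX_2+(k_2-1)f(Y)$. Therefore
$$\begin{aligned}0&\leq2(\kappa-1)k_1^2+\kappa\big(B(X_1,X_2)-k_1d\big)+B(X_2,X_2)+(k_2-1)f(Y)\\&\leq2(\kappa-1)k_1^2-\kappa k_1d+(k_2-1)(\kappa k_1-2d).\end{aligned}$$

If $\kappa=2d/k_1$, the last expression equals $-\frac12k_1^2(2-\kappa)^2<0$. Otherwise $\kappa=1$ and $k_1>2d$, and it is at most $k_1(k_2-d)-(k_1-2d)<0$. Both cases are contradictory, so $\lambda$ has a descent. ∎

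We can thus write $R_J=U_J+R'$, with $R'$ independent of $J$.

Let $\mathcal W$ be the group generated by all the $w_{x^\pm}$. For a chain $\mathsf c$, let $\mathcal W_{\mathsf c}$ be generated by those with $x\in\mathsf c$, and put $U_{\mathsf c}=U_{J_x}$. The $x^\pm$ are linearly independent, and their Gram matrix is a generalized Cartan matrix. So $\mathcal W$ is the associated Coxeter group [23].

Walls in different chains share no endpoint. They have $x\cdot x'\leq-3$, and hence $\langle x^\epsilon,x'^{\epsilon'}\rangle\le-2$. It follows that $\mathcal W$ is the free product of the $\mathcal W_{\mathsf c}$.

By (F2), the series $U_{\mathsf c}+R'$ is anti-invariant under $\mathcal W_{\mathsf c}$. The exponents of $U_{\mathsf c}$ have no descent in $\mathsf c$.

**Lemma 8.** *All descents of an exponent $\lambda$ of $R'$ lie in one chain.*

*Proof.* Suppose that $\beta,\beta'$ are descents in different chains. Their reflections generate an infinite dihedral group. Along either alternating word in $w_\beta,w_{\beta'}$, each successive letter lowers the level of $\lambda$.

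By anti-invariance, each step leads to an exponent of $R'$ or to an exponent of level zero. So both sequences reach level zero. Reflections change only the component $X$, so both reach the same vector $\lambda-X(\lambda)$. A nontrivial element of the dihedral group therefore fixes $\lambda$. This is impossible, since every such element lowers its level. ∎

*Proof of part 4.* Write $w\neq1$ uniquely as $w_j\cdots w_1$, where $1\ne w_i\in\mathcal W_{\mathsf c_i}$ and $\mathsf c_i\neq\mathsf c_{i+1}$. Put $\mathsf c(w)=\mathsf c_1$, and let $\lambda_0$ be an exponent of $U_{\mathsf c_1}$.

Suppose inductively that $w_{i-1}\cdots w_1\lambda_0$ is an exponent of $U_{\mathsf c_i}+R'$ with no descent in $\mathsf c_i$. By anti-invariance it pairs strictly negatively with all roots of that chain. Applying $w_i$ therefore raises its level, multiplies its coefficient by $\det w_i$, and creates a descent in $\mathsf c_i$. By Lemma 8 the result has no descent in $\mathsf c_{i+1}$, so the induction continues. Thus $w\lambda_0$ occurs in $R'$ with $\det(w)$ times the coefficient of $\lambda_0$.

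Conversely, by Lemmas 7 and 8, an exponent of $R'$ has descents in exactly one chain $\mathsf c$. Its $\mathcal W_{\mathsf c}$-orbit contains a unique element with no descent in $\mathsf c$. That element has lower level and trivial stabilizer in $\mathcal W_{\mathsf c}$. By induction on the level, every exponent of $R'$ equals $w\lambda_0$ for exactly one such pair $(w,\lambda_0)$. Hence
$$R_\emptyset=U_\emptyset+\sum_{w\neq1}\det(w)\,wU_{\mathsf c(w)},$$
with no two terms overlapping.

Every exponent here is $\hat\rho$ plus a sum of positive roots. So each geometric series in $wU_{\mathsf c(w)}$ runs in powers of a positive root, and we have proved (4.1). Only finitely many exponents have a given height, so $\pi$ can be applied term by term. By part 1, the result is (2.3). ∎

## 7. Discussion

**The sign of the Weyl vector.** Formula (5.3) gives
$$\rho\cdot x=-1+\sum_{p\in J_x}p\cdot x.$$
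For $N=5,6$ the two chains are separated by the double pole $p=\rho$, so $\rho\cdot x=+1$ on the central chain. This is the sign observed in [8].

For $N\ge5$ the walls of $C$ cannot all be simple at once. Fix a generic $y\in C$ and a pole root with $H_p\subset C$ and $p\cdot y<0$. By density, some $x\in\mathcal X$ lies beyond $H_p$. Then $w_xp\cdot y=p\cdot w_xy>0$. So $w_x$ changes the sign of a root other than $\pm x$, which a simple reflection cannot do.

**The models $N=7,8$.** Here $c(\rho)=-1$, so $f$ vanishes just beyond $H_\rho$. By convexity and the proof of Lemma 6(b), it vanishes on the whole region between the geodesics $H_{\rho_x}$. Thus $\mathcal P$ contains exactly one root $\pm\rho_x$ for each chain. For $N=7$ these roots are indexed by the cosets of $\langle\theta\rangle$ in $\mathbb Z_2*\mathbb Z_3$.

As a check, take $N=7$. We have $M(1,0,0)=M(0,0,1)=3$ and $c(1,0,1)=2$. In degree $(1,0,1)$ there are nine even roots $\hat a+\hat a'$ and two odd roots $\hat p+x_0^\pm$, where $p=\rho$. Hence $M(1,0,1)=-5$. The coefficients of $q^{1/7}s$ in $e^{-\rho}\widetilde\Phi$, read from the two sides of (4.1), agree:
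$$(1-r^{-1})^2(r+7+r^{-1})=r(1-r^{-2})^2+5(1-r^{-1})^2.$$

**Scope.** The Cartan matrix has rank greater than three, and $\widetilde\Phi$ is a specialization of the full superdenominator. As in [3], the imaginary simple roots are determined by the modular form. We have not constructed an action of $\mathcal G$ on the space of BPS states. Orbifolds that violate level matching are not treated.

## 8. Conclusion

We have shown that the dyon partition function of each CHL model in (2.1) comes from the superdenominator of a contragredient Lie superalgebra. The same holds for any other product with $N\le15$ that satisfies (H). The even spacelike roots are the walls of marginal stability, and the odd ones are the poles of the modular form. The algebra is integrable along every wall and obeys the identity (4.1). This includes the orders $7,8,14,15$, where the modular form has no square root and the walls accumulate on a Cantor set.
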